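\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mcal}{\mathcal}
\newcommand{\Capa}{\mathsf{C}}
\newcommand{\Ciid}{\mathsf{C}_{\rm cs,iid}}
\newcommand{\Cpc}{\mathsf{C}_{\rm pc}}
\newcommand{\CN}{\mathcal{CN}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Gaussian 1-2-1 Networks:\\ Sharp Bounds on the Performance of Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Gaussian 1-2-1 network, a link carries a signal only while its endpoints aim their beams at one another. Ezzeldin, Cardone, Fragouli and Caire showed that, with $N$ full-duplex relays, routing along $2N+2$ paths comes within $O(N\log N)$ bits of the capacity. This paper gives sharp values for both parameters. The worst-case gap of their approximation is $\gamma N+O(1)$ for an explicit constant $\gamma\approx0.7556$ bits, in both full-duplex and half-duplex. The number of paths needed to attain the approximation is, in the worst case, exactly $2N$ in full-duplex ($N\ge2$) and exactly $3\lfloor N/2\rfloor+1$ in half-duplex. When routing may also allocate power among links, we find the worst-case full-duplex gap exactly for every $N$: it is the logarithm of the largest product of positive integers with sum $N+1$.
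\end{abstract}

\section{Introduction}
Millimeter wave (mmWave) radios overcome path loss with narrow steerable beams, so a mmWave relay network must decide, at each instant, which pairs of nodes face each other. The 1-2-1 model of Ezzeldin, Cardone, Fragouli and Caire~\cite{ECFC} isolates this feature. They approximate the capacity $\Capa$ of an $N$-relay network by the value $\Ciid$ of a linear program (LP), with an additive gap of order $N\log N$. For Full-Duplex (FD) relays, they show that $\Ciid$ is attained by routing along at most $2N+2$ paths. For Half-Duplex (HD) relays, their path bound covers diamond networks only.

Routing fixes the beam directions in advance, whereas a general code may let them depend on the message. We ask how much this restriction can cost, and how many paths routing really needs.

Table~\ref{tab:results} lists our answers, which hold for arbitrary topologies and channel coefficients. We reduce the gap to a linear function of $N$ and show that its slope is optimal. For $100$ FD relays, for instance, the guarantee improves from about $1491$ bits to $77.1$ bits, and no guarantee below $75.5$ bits is possible. We also consider the rate $\Cpc$ of routing with power control, which is the best rate of any code with a fixed schedule, and we determine its worst-case FD gap exactly. Finally, we determine the worst-case number of paths in both modes.

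\begin{table}[h]
\centering
\caption{Worst-case values over networks with $N\ge2$ relays. Here $\gamma\approx0.7556$ bits, and $\Pi(n)$ is the largest product of positive integers with sum $n$.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
 & Bound in \cite{ECFC} & This paper, FD & This paper, HD\\
\midrule
$\Capa-\Ciid$ & $O(N\log N)$ & in $[\gamma N,\ \gamma(N+2)]$ & in $[\gamma(N-1),\ \gamma(N+2)]$\\
$\Capa-\Cpc$ & $O(N\log N)$ (implied) & $=\log\Pi(N+1)$ & in $[\log\Pi(N),\ \log\Pi(N+1)]$\\
Paths needed for $\Ciid$ & $2N+2$ (FD) & $=2N$ & $=3\lfloor N/2\rfloor+1$\\
\bottomrule
\end{tabular}
\end{table}

Three entries of the table are determined only up to an additive constant, which is less than $2.3$ bits for every $N$. We do not find their exact values. Also, our extremal networks have links of very different strengths, so the gap may be smaller for typical networks.

\smallskip
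\noindent{\bf Related Work.} The bounds of~\cite{ECFC} are the best earlier ones known to us. The gap $O(N\log N)$ also appears in the later work on HD scheduling~\cite{ECFC19} and imperfect beams~\cite{ECFC20}, and the path LP underlies work on resilience and passive users~\cite{DCF22,DCF23}. The link between HD 1-2-1 schedules and Edmonds' matching polytope~\cite{Edmonds} is from~\cite{ECFC19}. The idea of carrying information in the choice of node states is due to Kramer~\cite{Kramer}; see also~\cite{LHK}.

For Gaussian networks without beam steering, quantizing relays achieve a linear gap to the cut-set bound~\cite{ADT,CTKS}. That order is unavoidable~\cite{CO,WO}, even for computable approximations other than the cut-set bound~\cite{Wyd}. These results concern a different model and do not bound the loss of routing.

Our converses bound mutual information through an auxiliary output law, as in~\cite{LM}. The path upper bounds refine the corner-point argument of~\cite{ECFC}. In HD they use the classical uncrossing of odd sets~\cite{ELP,LRS}. For perfect matchings, see also the recent study of face dimensions~\cite{OAI}; we claim no novelty for that case of Lemma~\ref{lem:rank}.

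\smallskip
\noindent{\bf Paper Organization.} Section~\ref{sec:model} recalls the model and states the sharpened capacity approximation. Section~\ref{sec:main} gives the exact results on routing. Section~\ref{sec:proof} proves the exact gap, and the appendices contain the remaining proofs.

\section{System Model and Capacity Formulation}
\label{sec:model}
We write $[a:b]=\{a,\dots,b\}$, and $H(p)$ is the binary entropy. Logarithms are natural and rates are in nats unless bits are specified.

The network has a source $0$, relays $1,\dots,N$ and a destination $N+1$. A \emph{link} is a pair $e=(i,j)\in[0:N]\times[1:N+1]$ with $i\ne j$; its tail is $i$ and its head is $j$. In each channel use, node $i$ chooses an input $\widehat X_i=(S_i,X_i)$ based on its past observations or, for the source, on the message. Here $X_i\in\mathbb C$, and the state $S_i$ names at most one node to which $i$ transmits and at most one node to which $i$ listens. An FD relay may do both at once, while an HD relay may not. The source never listens and the destination never transmits.

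A link $(i,j)$ is \emph{active} when $i$ transmits to $j$ and $j$ listens to $i$. The outputs are
\begin{equation}
Y_j=Z_j+\sum_i h_{ji}\,\1_{\{(i,j)\text{ active}\}}X_i ,
\end{equation}
where the $h_{ji}$ are fixed and known, and the $Z_j$ are independent $\CN(0,1)$ noises. Each node has a power constraint, averaged over the block, which we normalize to $1$. For $e=(i,j)$ we put $g_e=|h_{ji}|^2$ and $\ell_e=\ell_{ij}=\log(1+g_e)$. In examples, links that are not listed have $g_e=0$.

A \emph{matching} is a set of links that can be active together. In FD their tails are distinct and their heads are distinct; in HD no two share a node. A \emph{schedule} is a point $\lambda$ of the convex hull $\Lambda$ of the incidence vectors of matchings. By the bipartite matching polytope theorem and by Edmonds' theorem~\cite{Edmonds}, respectively, $\Lambda$ consists of the $\lambda\ge0$ such that
\begin{align}
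\text{FD:}\quad&\sum_j\lambda_{ij}\le1\quad(i\in[0:N]),\qquad \sum_i\lambda_{ij}\le1\quad(j\in[1:N+1]);\label{eq:FD}\\
\text{HD:}\quad&\sum_{e\ni v}\lambda_e\le1\quad(\text{each node }v),\qquad\sum_{e\subseteq A}\lambda_e\le\frac{|A|-1}2\quad(\text{each node set $A$ of odd size}).\label{eq:HD}
\end{align}

A \emph{cut} is a node set $\Omega$ that contains $0$ but not $N+1$, and $\partial\Omega$ is the set of links from $\Omega$ to $\Omega^c$. The approximate capacity of~\cite{ECFC} is
\begin{equation}
\Ciid=\max_{\lambda\in\Lambda}\ \min_\Omega\ \sum_{e\in\partial\Omega}\lambda_e\ell_e .
\end{equation}
Call a source-destination flow $F$, supported on links with $\ell_e>0$, \emph{feasible} if its activation times $\lambda_e=F_e/\ell_e$ form a schedule. By the max-flow min-cut theorem, $\Ciid$ is the largest value of a feasible flow. It is achieved by \emph{routing}, that is, by following a fixed schedule and decoding on every link. Hence $\Ciid\le\Capa$.

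Let $\mu=0.44986\ldots$ be the positive root of $\mathrm e\mu^2=1-\mu$, and define
\begin{equation}
\gamma=\frac{\mu-\log(1-\mu)}2=0.52373\ldots\text{ nats}=0.75558\ldots\text{ bits}.
\end{equation}
The next theorem, proved in Appendix~\ref{app:gap}, sharpens \cite[Theorem~1]{ECFC}.

\begin{thm}\label{thm:gap}
Every $N$-relay Gaussian 1-2-1 network, in FD or HD, satisfies
\[
\Ciid\le\Capa\le\Ciid+\gamma(N+2).
\]
The supremum $\Gamma_N$ of $\Capa-\Ciid$ over all $N$-relay networks is at least $\gamma N$ in FD and at least $\gamma(N-1)$ in HD.
\end{thm}

To interpret the constant, suppose that a node can serve a given receiver for only a fraction $p$ of the time. It can convey $H(p)$ through its choice of time slots, and it gains $p\log(1/p)$ by concentrating its power on them. The sum is largest at $p=\mu$. Since $2\log\mu=\log(1-\mu)-1$, its value there is
\begin{equation}\label{eq:2gamma}
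H(\mu)+\mu\log(1/\mu)=2\gamma .
\end{equation}

\section{Main Results}
\label{sec:main}
The second gain in~\eqref{eq:2gamma} is available to routing if nodes may divide their power unevenly among links. Let $q_e$ be the average power spent on link $e$. Call $(\lambda,q)$ \emph{admissible} if $\lambda\in\Lambda$, $q\ge0$ and $\sum_jq_{ij}\le1$ for every $i$. Routing with power control achieves
\begin{equation}\label{eq:pc}
\Cpc=\max_{(\lambda,q)\text{ admissible}}\ \min_\Omega\ \sum_{e\in\partial\Omega}r_e,\qquad r_e=\lambda_e\log\Big(1+\frac{g_eq_e}{\lambda_e}\Big),
\end{equation}
where $r_e=0$ if $\lambda_e=0$. Taking $q=\lambda$ shows that $\Ciid\le\Cpc\le\Capa$.

Let $\Pi(n)$ be the largest product of positive integers with sum $n$. This is an increasing function with $\Pi(1)=1$. For $n\ge2$ it equals $3^{n/3}$, $4\cdot3^{(n-4)/3}$ or $2\cdot3^{(n-2)/3}$, according as $n\equiv0,1$ or $2\pmod 3$.

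\begin{thm}\label{thm:exact}
Let $\Gamma_N^{\rm pc}$ be the supremum of $\Capa-\Cpc$ over all $N$-relay Gaussian 1-2-1 networks. In FD, for every $N\ge0$,
\[
\Gamma^{\rm pc}_N=\log\Pi(N+1).
\]
In HD, for every $N\ge1$, we have $\log\Pi(N)\le\Gamma_N^{\rm pc}\le\log\Pi(N+1)$.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

Thus message-dependent steering is worth, in the extreme case, $\frac13\log_23\approx0.528$ bits per relay for large $N$. We now turn to the number of paths.

\begin{thm}\label{thm:paths}
Let $K_N$ be the least integer such that, in every $N$-relay Gaussian 1-2-1 network, $\Ciid$ is achieved by routing along at most $K_N$ paths.
\begin{enumerate}
\item In FD, $K_N=2N$ for $N\ge2$, and $K_0=K_1=1$.
\item In HD, $K_N=3\lfloor N/2\rfloor+1$ for all $N\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
We give the step common to both upper bounds. Assume $\Ciid>0$. Cancelling cycles gives an optimal flow with acyclic support. The feasible vectors of path flows within this support form a polytope. Take an optimal vertex of it. Let $\mcal Q$ be the set of paths with positive flow, $G$ their union, and $\lambda$ the resulting schedule, which is positive exactly on the links of $G$.

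Fix any inequalities that, together with nonnegativity, describe the schedules supported on $G$. Let $\rho$ be the rank of those that are tight at $\lambda$. Then
\begin{equation}\label{eq:rho}
|\mcal Q|\le\rho .
\end{equation}
Otherwise some nonzero change of the flows on $\mcal Q$ would preserve all tight inequalities. Small multiples of both signs would then be feasible, which is impossible at a vertex. Appendices~\ref{app:FD} and~\ref{app:HD} bound $\rho$ and construct the matching examples.
\end{proof}

\begin{cor}
In every $N$-relay network, routing along at most $K_N$ paths achieves the capacity to within $0.756(N+2)$ bits. With $K_N-1$ paths, no gap that depends only on $N$ is possible.
\end{cor}
\begin{proof}
The first claim combines Theorems~\ref{thm:gap} and~\ref{thm:paths}. For the second, take a network that needs $K_N$ paths. The best rate with fewer paths is below $\Ciid$ by a positive amount. Multiplying every $\ell_e$ by $t$ multiplies this amount by $t$.
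\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:proof}

\subsection{The cut-set bound}\label{sec:cutset}
The cut-set bound for memoryless networks with power constraints~\cite[Chs.~18--19]{EGK} states the following. For each $R<\Capa$ there is a joint law of the inputs, with $\E|X_i|^2\le1$ for all $i$, such that
\begin{equation}\label{eq:cutset}
R\le I_\Omega:=I(\widehat X_\Omega;Y_{\Omega^c}\mid\widehat X_{\Omega^c})\qquad\text{for every cut }\Omega .
\end{equation}
Fix such a law. For a cut $\Omega$ and $i\in\Omega$, let $\mcal D_i$ be the set of nodes in $\Omega^c$ that listen to $i$. These sets are determined by $\widehat X_{\Omega^c}$. They are disjoint, so
\begin{equation}\label{eq:budget}
\sum_{i\in\Omega}(1+|\mcal D_i|)\le N+2 .
\end{equation}

Let $W$ be the law of $Y_{\Omega^c}$ given all inputs; it is a product of Gaussians. For any law $Q$ that depends only on $\widehat X_{\Omega^c}$,
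\begin{equation}\label{eq:dual}
I_\Omega\le\E\,D(W\|Q),
\end{equation}
because the difference is itself an expected divergence. Outputs outside $\bigcup_i\mcal D_i$ have a law determined by $\widehat X_{\Omega^c}$. We always use that law as an independent factor of $Q$, so these outputs contribute nothing.

We need two elementary facts. If $Q$ is a mixture in which $Q'$ has weight $w$, then
\begin{equation}\label{eq:mix}
D(W\|Q)\le\log(1/w)+D(W\|Q').
\end{equation}
Moreover,
\begin{equation}\label{eq:KL}
D\big(\CN(a,1)\,\|\,\CN(0,\sigma^2)\big)=\log\sigma^2+\frac{1+|a|^2}{\sigma^2}-1 .
\end{equation}

\subsection{Upper bound}
The argument covers FD and HD together.

\smallskip\noindent{\bf Step 1: Ordering the nodes.}
Each $r_e$ is continuous and concave in $(\lambda,q)$, and the admissible set is compact and convex. By the minimax theorem there is a probability distribution $\nu$ on cuts such that $\sum_\Omega\nu(\Omega)\sum_{e\in\partial\Omega}r_e\le\Cpc$ for all admissible $(\lambda,q)$.

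Put $u_i=\nu\{\Omega:i\in\Omega\}$ and relabel the relays so that $1=u_0\ge u_1\ge\dots\ge u_{N+1}=0$. Under $\nu$, link $(i,j)$ is cut with probability at least $u_i-u_j$. Hence, for all admissible $(\lambda,q)$,
\begin{equation}\label{eq:chain}
\sum_{k=0}^N(u_k-u_{k+1})\sum_{e\in\partial[0:k]}r_e=\sum_{i<j}(u_i-u_j)r_{ij}\le\Cpc .
\end{equation}

\smallskip\noindent{\bf Step 2: Completing the active links.}
We define a matching $M$ as a function of the states. Start with the active links $(i,j)$ that have $i<j$. Then process $i=0,1,\dots,N$ in turn. Call $i$ \emph{available} if it is not the tail of a link in the current $M$ (in FD), or not an endpoint of such a link (in HD). If $i$ is available and some $j>i$ listens to $i$, add $(i,j)$ for the least such $j$.

This keeps $M$ a matching. Indeed, every head in $M$ listens to its tail, so $j$ was not already a head. In HD, $j$ was not a tail either: it is listening, so it has no active outgoing link, and it has not been processed yet.

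For $e=(i,j)\in M$, put $X_e=X_i$ if $e$ is active and $X_e=0$ otherwise. Then
\[
\lambda_e=\pr(e\in M),\qquad q_e=\E\big[|X_e|^2\1_{\{e\in M\}}\big]
\]
is an admissible pair. It does not depend on any cut.

\smallskip\noindent{\bf Step 3: Counting.}
Let $\Omega=[0:k]$ and fix $\widehat X_{\Omega^c}$. We claim that $M\cap\partial\Omega$ has at most $\Pi(N+1)$ possible values. Write $d_i=|\mcal D_i|$. A value is specified by choosing, for each $i\in\Omega$, either one member of $\mcal D_i$ or none.

If some $d_i=0$, then by~\eqref{eq:budget} the other factors of $\prod_{i\in\Omega}(1+d_i)$ have sum at most $N+1$. The claim follows.

Suppose instead that all $d_i\ge1$. Then no node of $\Omega$ remains available at the end of Step 2. In FD, node $k$ is therefore the tail of a link of $M$. That link leaves $\Omega$, so $k$ has only $d_k$ choices. In HD, the nodes of $\Omega$ that choose no member are matched to one another, because no link of $M$ enters $\Omega$. Their number is thus even. The choices of $0,\dots,k-1$ therefore determine whether $k$ chooses a member, which again leaves it at most $d_k$ choices. In both modes the count is at most
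\[
d_k\prod_{i<k}(1+d_i)\le\Pi(N+1),
\]
since by~\eqref{eq:budget} these factors have sum at most $N+1$.

\smallskip\noindent{\bf Step 4: Bounding the cuts.}
Put $\sigma_e^2=1+g_eq_e/\lambda_e$, with $\sigma_e^2=1$ if $\lambda_e=0$. To each possible value of $M\cap\partial\Omega$ associate a product of centered Gaussians on $\bigcup_i\mcal D_i$. It has variance $\sigma_e^2$ at the head of each chosen link $e$ and variance $1$ elsewhere. Let $Q$ be the uniform mixture of these laws.

The head of a link $e=(i,j)\in M\cap\partial\Omega$ receives $h_{ji}X_e+Z_j$. Every other node of $\bigcup_i\mcal D_i$ receives pure noise. Therefore \eqref{eq:dual}--\eqref{eq:KL} give
\begin{align*}
I_\Omega&\le\log\Pi(N+1)+\sum_{e\in\partial\Omega}\Big(\lambda_e\log\sigma_e^2+\frac{\lambda_e+g_eq_e}{\sigma_e^2}-\lambda_e\Big)\\
&=\log\Pi(N+1)+\sum_{e\in\partial\Omega}r_e .
\end{align*}
Average over $k$ with weights $u_k-u_{k+1}$. By \eqref{eq:cutset} and~\eqref{eq:chain}, $R\le\Cpc+\log\Pi(N+1)$. Letting $R\uparrow\Capa$ proves the upper bound.

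\begin{rem}
If all states are fixed in advance, one can keep the time index in the conditioning of~\eqref{eq:cutset}. It determines $M$, so no mixture is needed and $R\le\Cpc$. Hence $\Cpc$ is exactly the capacity under fixed schedules.
\end{rem}

\subsection{Lower bound}
The following lemma supplies the lower bounds in both Theorem~\ref{thm:gap} and Theorem~\ref{thm:exact}.

\begin{lem}\label{lem:construct}
Let $m\ge0$, let $d_1,\dots,d_{m+1}$ be positive integers, and let $p_1,\dots,p_m\in(0,1)$. Put $N=m-1+\sum_id_i$ in FD and $N=m+\sum_id_i$ in HD. Then
\[
\Gamma_N^{\rm pc}\ge\Delta:=\log d_{m+1}+\sum_{i=1}^m\big(H(p_i)+p_i\log d_i\big).
\]
If all $p_i$ equal $p$, then also $\Gamma_N\ge\Delta+mp\log(1/p)$.
\end{lem}

To deduce Theorem~\ref{thm:exact} in FD, take a partition $N+1=n_1+\dots+n_{m+1}$ with product $\Pi(N+1)$ and $n_1,\dots,n_m\ge2$. Choose $d_i=n_i-1$ and $p_i=d_i/n_i$ for $i\le m$, and $d_{m+1}=n_{m+1}$. Then $\Delta=\sum_i\log n_i$. In HD, do the same with a partition of $N$.

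The idea of the construction is to make $m$ nodes carry a very large flow. This flow occupies the $i$-th node for a fraction $1-p_i$ of the time, but it does not matter in which slots. The choice of slots can then carry a second message.

\begin{proof}[Proof of Lemma~\ref{lem:construct}]
We use parameters $g>0$, $\epsilon\in(0,1/4)$, $L$ and $L'$, chosen in this order. Put $\bar p=\sum_ip_i$ and $\beta=m-\bar p$.

\smallskip\noindent{\bf Step 1: The network.}
There are \emph{senders} $v_1,\dots,v_{m+1}$, and in HD one more sender $v_0$. The source is $v_1$ in FD and $v_0$ in HD. The other nodes are \emph{receivers}. They form disjoint sets $\mcal R_1,\dots,\mcal R_{m+1}$ with $|\mcal R_i|=d_i$, and the destination lies in $\mcal R_{m+1}$. There are four kinds of links:
\begin{itemize}
\item \emph{side links}, with $g_e=p_ig$, from $v_i$ to each node of $\mcal R_i$, for $i\in[1:m]$;
\item \emph{main links}, with $\ell_e=L$, from $v_{m+1}$ to each node of $\mcal R_{m+1}$;
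\item \emph{express links}, with $\ell_e=L'$, to the destination from every other receiver, and in HD also from $v_m$ to $v_{m+1}$;
\item \emph{service links} between senders, defined next. There are none if $m=0$.
\end{itemize}

Declare each $v_i$, $i\in[1:m]$, \emph{busy} with probability $1-p_i$, independently. The busy set determines a matching. In FD, each busy $v_i$ uses the link $(v_i,v_{i+1})$. In HD, list the busy nodes in increasing order, and put $v_0$ in front if their number is odd. Then link the first to the second, the third to the fourth, and so on.

The service links are those that can occur in this matching. Let $\lambda_e>0$ be the probability that $e$ occurs. Let $c_e=1$ in FD, and in HD let $c_e$ be the number of endpoints of $e$ other than $v_0$. Each busy node is counted once, so $\sum_e\lambda_ec_e=\beta$.

Let $\mcal K=[1:m]$ in FD and $\mcal K=[0:m-1]$ in HD. For $k\in\mcal K$, the pair $(v_k,v_{k+1})$ is a service link, and we write $\Omega_k=\{v_i:i\le k\}$. For $x\in(0,\infty)^{\mcal K}$ and $e=(v_i,v_j)$, put $x(e)=x_i+\dots+x_{j-1}$. Choose $x$ to maximize
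\[
\sum_e\lambda_ec_e\log x(e)-\sum_{k\in\mcal K}x_k ,
\]
where $e$ ranges over service links. A maximizer exists, since the function tends to $-\infty$ at the boundary of the orthant and at infinity. With $\phi_e=\lambda_ec_e/x(e)$, the vanishing of the partial derivatives says that
\[
\sum_{e\in\partial\Omega_k}\phi_e=1\qquad(k\in\mcal K).
\]
So $\phi$ is a unit flow on the service links, from the source to $v_{m+1}$ in FD and to $v_m$ in HD. Multiplying these equations by $x_k$ and adding gives $\sum_kx_k=\beta$. We give service link $e$ the capacity
\[
\ell_e=(1+\epsilon)L\,c_e/x(e),\qquad\text{so that}\qquad\lambda_e\ell_e=(1+\epsilon)L\phi_e .
\]

\smallskip\noindent{\bf Step 2: The rate of routing.}
Consider any admissible $(\lambda',q')$, and let $T\le m$ be the sum of the activation times of the side links. By concavity, these links have total rate at most
\[
\Psi(T)=T\log(1+g\bar p/T).
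\]
For $\Ciid$, when all $p_i=p$, we use $\Psi(T)=T\log(1+pg)$ instead. Both functions are continuous and nondecreasing. The main links have total rate at most $L$, again by concavity. The cut formed by all senders therefore has value at most $L+\Psi(T)$.

Now let $m\ge1$. In any matching, the number of side links plus the sum of $c_e$ over its service links is at most $m$. Hence $\sum_e\lambda'_ec_e\le m-T$. Every link satisfies
\[
r_e\le\lambda'_e\ell_e+\lambda'_e\log(1/\lambda'_e)\le\lambda'_e\ell_e+1 .
\]
Only side links and service links leave the cuts $\Omega_k$, and there are at most $m^2$ service links. Average these cuts with weights $x_k/\beta$. Service link $e$ receives weight $x(e)/\beta\le1$, so some cut has value at most
\[
(1+\epsilon)L\,\frac{m-T}{\beta}+m^2+\Psi(m).
\]
If $T\ge\bar p+2\epsilon\beta$, this is at most $(1-\epsilon)L+m^2+\Psi(m)$, which is below $L$ for large $L$. Consequently, for large $L$ and every $L'$, the rate of routing is at most
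\begin{equation}\label{eq:routing}
L+\Psi(\bar p+2\epsilon\beta).
\end{equation}
For $m=0$ this already follows from the cut formed by all senders.

\smallskip\noindent{\bf Step 3: Two point-to-point channels.}
Let every node of $\mcal R_i$ listen to $v_i$.

In the \emph{main channel}, $v_{m+1}$ sends a $\CN(0,1)$ symbol to a uniformly chosen node of $\mcal R_{m+1}$. The output is $Y_{\mcal R_{m+1}}$.

In the \emph{side channel}, the input is chosen jointly for $v_1,\dots,v_m$. The busy set is drawn as in Step 1. Each $v_i$ that is not busy sends an independent $\CN(0,(1-2\epsilon)/p_i)$ symbol to a uniformly chosen node of $\mcal R_i$. The output is $Y_{\mcal R_1\cup\dots\cup\mcal R_m}$.

In the side channel, a chosen receiver has output variance $1+(1-2\epsilon)g$, and all others have variance $1$. The test $|Y_j|^2>\sqrt g$ therefore identifies the chosen receivers with error probability tending to zero as $g\to\infty$, uniformly in $\epsilon$. The same reasoning applies to the main channel as $L\to\infty$. By the chain rule and Fano's inequality, the two mutual informations are
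\begin{align*}
I_1&=L+\log d_{m+1}-o_L(1),\\
I_2&=\sum_{i=1}^m\big(H(p_i)+p_i\log d_i\big)+\bar p\log\big(1+(1-2\epsilon)g\big)-o_g(1),
\end{align*}
with nonnegative error terms.

\smallskip\noindent{\bf Step 4: The code.}
Fix $R_1<I_1$ and $R_2<I_2$; if $m=0$, omit the side channel and put $R_2=0$. These strict inequalities persist when each output is quantized to a sufficiently fine finite alphabet. The channel coding theorem with cost constraints then gives reliable codes of length $n$ and rates $R_1,R_2$ for the two quantized channels, with the following properties:
\begin{itemize}
\item every main codeword has power at most $1$;
\item every side codeword uses power at most $1-\epsilon$ at each sender;
\item the busy sets of every side codeword assign at least $n(1-\epsilon/3)\lambda_e$ slots to each service link $e$.
\end{itemize}

Suppose that the endpoints of all service links know the current side codeword. They then know their assigned slots, and these do not conflict with the side transmissions. Using power $\epsilon$ in those slots, service link $e$ supports any rate below
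\[
(1-\epsilon/3)\lambda_e(\ell_e+\log\epsilon)\ge(1+\epsilon/2)L\phi_e-\log(1/\epsilon).
\]
For large $L$ this exceeds $\phi_eR_1+R_2$, because $R_1\le L+\log d_{m+1}$ and $I_2$ does not depend on $L$. So the service links can route a main message along $\phi$ and, in addition, each carry a full copy of a future side message.

We pipeline over many blocks. The source injects each pair of messages $m+1$ blocks before the corresponding codewords are sent, which gives them time to reach the senders that need them. Fixed codewords are used in the initial blocks.

After each block the express links operate one at a time at power $1$. They deliver the quantized outputs to the destination, which decodes both messages. In HD they also pass the main message from $v_m$ to $v_{m+1}$. This takes $O(n/L')$ slots, with a constant independent of $n$ and $L'$.

All power constraints hold. For a fixed number of blocks, the probability of any decoding error vanishes as $n\to\infty$ by the union bound. The start-up loss vanishes as the number of blocks grows. Hence $\liminf_{L'\to\infty}\Capa\ge I_1+I_2$.

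Subtract~\eqref{eq:routing}, and then let $L\to\infty$ and $\epsilon\to0$ in turn. The supremum of the gap is at least
\[
\Delta+\bar p\log(1+g)-\Psi(\bar p)-o_g(1).
\]
With power control, $\Psi(\bar p)=\bar p\log(1+g)$. Without it, $\Psi(\bar p)=mp\log(1+pg)$. Letting $g\to\infty$ gives the two claims.
\end{proof}

\appendices

\section{Sharp Gap for the Approximate Capacity: Proof of Theorem~\ref{thm:gap}}
\label{app:gap}

\subsection{Upper bound}
We use the setting of Section~\ref{sec:cutset}, now with the schedule $\lambda_e=\pr(e\text{ is active})$. It suffices to show, for every cut, that
\begin{equation}\label{eq:goal}
I_\Omega\le\sum_{e\in\partial\Omega}\lambda_e\ell_e+\gamma(N+2).
\end{equation}

Put $z=1/(\mathrm e\mu)=\mu/(1-\mu)$ and
\[
f(\theta)=-\log\big(1-(1-\mu)\theta\big)-\theta .
\]
The function $f$ is convex, with $f(0)=0$, $f(2/3)=-0.2097\ldots$ and $f(1)=\log z=-0.2012\ldots$\,. Hence $f\le0$ on $[0,1]$, and $f\le\log z$ on $[2/3,1]$.

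For a link $e=(i,j)$, let $Q_e=\CN(0,1+g_e/\mu)$ and $\theta_e=g_e/(g_e+\mu)$. By~\eqref{eq:KL},
\begin{align*}
D_e(x):=D\big(\CN(h_{ji}x,1)\,\|\,Q_e\big)&=-\log(1-\theta_e)-\theta_e+\theta_e\mu|x|^2\\
&=\ell_e+f(\theta_e)+\theta_e\mu|x|^2 .
\end{align*}
Call $e$ \emph{strong} if $\theta_e\ge2/3$, and \emph{weak} otherwise. Then
\begin{align}
D_e(x)&\le\ell_e+\mu|x|^2+\log z&&\text{if $e$ is strong},\label{eq:strong}\\
D_e(x)&\le\ell_e+\mu|x|^2,\qquad D_e(0)\le\log3-\tfrac23<\gamma&&\text{if $e$ is weak}.\label{eq:weak}
\end{align}

Fix $\widehat X_{\Omega^c}$ and $i\in\Omega$. Suppose that $d$ of the links from $i$ to $\mcal D_i$ are strong and $d'$ are weak. We define a law $Q^{(i)}$ for the outputs in $\mcal D_i$. The head of each weak link $e$ has law $Q_e$, independently of the rest. The heads of the strong links follow a mixture of $d+1$ product laws:
\begin{itemize}
\item with weight $1/(1+dz)$, all are $\CN(0,1)$;
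\item for each strong $e$, with weight $z/(1+dz)$, its head has law $Q_e$ and the others are $\CN(0,1)$.
\end{itemize}

Let $W^{(i)}$ be the true law of these outputs given the inputs. At most one link from $i$ is active. Apply~\eqref{eq:mix} with the component of the active strong link, if there is one, and with the first component otherwise. In the former case, the cost $-\log z$ of the weight cancels the last term of~\eqref{eq:strong}. Together with~\eqref{eq:weak}, this gives in all cases
\begin{equation}\label{eq:node}
D(W^{(i)}\|Q^{(i)})\le\sum_{j\in\mcal D_i}\1_{\{(i,j)\text{ active}\}}\ell_{ij}+\mu|X_i|^2+\log(1+dz)+\gamma d' .
\end{equation}

Next, every integer $d\ge0$ satisfies
\[
\mu+\log(1+dz)\le\gamma(1+d).
\]
For $d=0$ this is $\mu<\gamma$. For $d=1$ it is an equality, since $1+z=1/(1-\mu)$. Each further increment of $d$ raises the left side by at most $\log\big(1+z/(1+z)\big)=\log(1+\mu)<\gamma$.

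The last three terms of~\eqref{eq:node} therefore total at most $\mu(|X_i|^2-1)+\gamma(1+|\mcal D_i|)$. Use the product of the $Q^{(i)}$ in~\eqref{eq:dual}, sum over $i\in\Omega$, and take expectations. The power constraints and~\eqref{eq:budget} give~\eqref{eq:goal}.

\subsection{Lower bound}
In Lemma~\ref{lem:construct}, take $p_i=\mu$ and $d_i=1$ for $i\le m$, and take $d_{m+1}\in\{1,2\}$. In FD this gives $N=2m$ or $N=2m+1$. By~\eqref{eq:2gamma} and $\log2>\gamma$,
\[
\Gamma_N\ge2\gamma m+\log d_{m+1}\ge\gamma N .
\]
The HD construction has one more relay, which gives $\gamma(N-1)$.

\section{Gaussian FD 1-2-1 Networks: Proof of Theorem~\ref{thm:paths}(1)}
\label{app:FD}
For $N=0$ there is only one path. For $N=1$ the direct link conflicts with both other links. The rate is then at most $\lambda_{02}\ell_{02}+(1-\lambda_{02})\min\{\ell_{01},\ell_{12}\}$, so one path suffices. From now on, $N\ge2$.

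\subsection{Upper bound}
The graph $G$ in~\eqref{eq:rho} is acyclic, so we may label the relays such that all its links $(i,j)$ have $i<j$. Relay $1$ then receives only from the source. Its receive constraint in~\eqref{eq:FD} follows from the transmit constraint of the source. Likewise, the transmit constraint of relay $N$ follows from the receive constraint of the destination. This leaves $2N$ inequalities, so $\rho\le2N$.

\subsection{Lower bound}
Use the $3N$ links
\[
(0,j),\ j\in[1:N+1];\qquad(i,N+1),\ i\in[1:N];\qquad(i,i+1),\ i\in[1:N-1].
\]
We choose capacities for which the optimal flow is unique and positive on every link, and then we perturb them.

\smallskip\noindent{\bf Step 1: An optimality certificate.}
Take $1=u_0>u_1>\dots>u_{N+1}=0$ and positive numbers $a_0,\dots,a_{N-1}$ and $b_2,\dots,b_{N+1}$. Put $a_N=b_1=0$ and
\[
\ell_{ij}=\frac{a_i+b_j}{u_i-u_j}.
\]
By conservation, a feasible flow $F$ with activation times $\lambda$ has value
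\begin{equation}\label{eq:cert}
\sum_{(i,j)}(u_i-u_j)F_{ij}=\sum_ia_i\sum_j\lambda_{ij}+\sum_jb_j\sum_i\lambda_{ij}\le\sum_ia_i+\sum_jb_j .
\end{equation}
Equality holds exactly when the transmit constraints of $0,\dots,N-1$ and the receive constraints of $2,\dots,N+1$ are tight. The solutions of these $2N$ equations are parametrized by $t_0,\dots,t_{N-1}$. With $t_N=t_0$, they are
\[
\lambda_{0i}=t_{i-1},\quad\lambda_{i,N+1}=t_i\quad(i\in[1:N]),\qquad\lambda_{i,i+1}=1-t_i\quad(i\in[1:N-1]),\qquad\lambda_{0,N+1}=1-\sum_{i=0}^{N-1}t_i .
\]

\smallskip\noindent{\bf Step 2: A unique positive optimum.}
Fix $u_2,\dots,u_N$. For $\eta>0$, set
\[
b_{N+1}=1,\qquad a_0=\frac{2(1-u_1)}{u_N},\qquad a_i=b_{i+1}=\frac{\eta(u_i-u_{i+1})}2\quad(i\in[1:N-1]).
\]
Then $\ell_{i,i+1}=\eta$ for $i\in[1:N-1]$. As $\eta\to0$, we have $\ell_{0i}\to\sigma_i:=a_0/(1-u_i)$ and $\ell_{i,N+1}\to\tau_i:=1/u_i$ for each relay $i$. Note that $\sigma_1=2\tau_N$. Fix $u_1$ so close to $1$ that
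\[
\kappa:=\frac{\sigma_2\cdots\sigma_N}{\tau_1\cdots\tau_{N-1}}<\frac12 .
\]
After substituting $t_i=\eta s_i$, conservation at relay $i$ reads
\[
(\ell_{0i}-\eta\1_{\{i>1\}})s_{i-1}-(\ell_{i,N+1}-\eta\1_{\{i<N\}})s_i=\1_{\{i=1\}}-\1_{\{i=N\}} .
\]

In the limit $\eta=0$, the left side is $\sigma_is_{i-1}-\tau_is_i$. Put $\xi=\tau_1s_1$. The first equation gives $\tau_Ns_0=(\xi+1)/2$. The middle equations express $s_2,\dots,s_{N-1}$ as positive multiples of $\xi$, with $\sigma_Ns_{N-1}=\kappa\xi$. The last equation becomes $\kappa\xi+1=(\xi+1)/2$, so $\xi=1/(1-2\kappa)>0$.

The limiting square system is thus nonsingular and has a positive solution. The same holds for small $\eta>0$, and then $\sum_{i<N}t_i<1$. Fix such an $\eta$, and call the capacities $\ell^*$. By~\eqref{eq:cert} there is a unique optimal flow $F^*$. Its schedule $\lambda^*$ is positive on all $3N$ links.

\smallskip\noindent{\bf Step 3: Perturbation.}
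Let $B(\ell)$ be the $3N\times3N$ matrix, acting on link flows, whose rows are the $N$ conservation forms and the $2N$ time sums $\sum F_e/\ell_e$ from Step 1. Step 2 shows that $B(\ell^*)$ is invertible. By~\eqref{eq:cert}, the linear form $\sum_jF_{0j}$ is a combination of its rows with positive coefficients on the $2N$ time rows. Both properties persist for $\ell$ near $\ell^*$, by continuity of the inverse. For such $\ell$, a feasible flow that makes the $2N$ time constraints tight is the unique optimum.

The vectors that satisfy conservation form a space of dimension $2N$. The flows carried by at most $2N-1$ paths lie in a finite union of proper subspaces of it. Choose a positive flow $F$ near $F^*$ outside this union, and set $\ell_e=F_e/\lambda_e^*$. With these capacities, $F$ has schedule $\lambda^*$ and is therefore the unique optimum. It requires at least $2N$ paths.

\section{Gaussian HD 1-2-1 Networks: Proof of Theorem~\ref{thm:paths}(2)}
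\label{app:HD}

\subsection{Upper bound}
Without its orientations, the graph $G$ in~\eqref{eq:rho} is simple and connected, and it has at most $N+2$ vertices. The bound $K_N\le3\lfloor N/2\rfloor+1$ therefore follows from the next lemma.

\begin{lem}\label{lem:rank}
Let $G$ be a connected graph with vertex set $V$, where $|V|=n\ge2$. Let $\lambda$ satisfy~\eqref{eq:HD} and be positive on every edge. Then the constraints in~\eqref{eq:HD} that are tight at $\lambda$ have rank at most $3\lfloor n/2\rfloor-2$.
\end{lem}
\begin{proof}
Let $\delta_v$ and $\chi_A$ be the incidence vectors of the edges at $v$ and of the edges inside $A$. Let $U$ be the set of vertices whose constraint is tight. Call an odd set $A$ tight if $\chi_A\cdot\lambda=(|A|-1)/2$; singletons are tight and have $\chi_A=0$. Two sets \emph{cross} if they intersect and neither contains the other. Let $\mcal L$ be a maximal family of pairwise noncrossing tight odd sets.

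We first show that the vectors $\delta_v$ ($v\in U$) and $\chi_A$ ($A\in\mcal L$) span all tight constraints. If not, choose a tight odd set $B$ with $\chi_B$ outside their span, crossing as few members of $\mcal L$ as possible. By maximality, $B$ crosses some $A\in\mcal L$. Coordinatewise,
\[
\chi_A+\chi_B\le
\begin{cases}
\chi_{A\cap B}+\chi_{A\cup B}&\text{if $|A\cap B|$ is odd},\\
\chi_{A\setminus B}+\chi_{B\setminus A}+\sum_{v\in A\cap B}\delta_v&\text{if $|A\cap B|$ is even}.
\end{cases}
\]
At $\lambda$, the left side equals $(|A|+|B|-2)/2$, and by~\eqref{eq:HD} the right side is at most this number. So all constraints on the right are tight. Since $\lambda$ is positive, the two vectors are equal.

Each member of $\mcal L$ contains $A$, lies in $A$, or is disjoint from $A$. In each case, if it crosses one of the two new sets on the right, it also crosses $B$. Neither new set crosses $A$. By the choice of $B$, their vectors lie in the span. Hence so does $\chi_B$, a contradiction.

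Order $\mcal L$ by inclusion. This gives a forest whose leaves are the $n$ singletons, and in which each other member has an odd number of children, at least three. If there are $c$ roots, then $c\equiv n\pmod2$ and there are at most $(n-c)/2$ nonsingleton members. With $w=n-|U|$, the rank is thus at most
\begin{equation}\label{eq:count}
(n-w)+\frac{n-c}2=\frac{3n}2-w-\frac c2 .
\end{equation}

\smallskip\noindent{\bf 1) $n$ is even.}
The bound~\eqref{eq:count} suffices unless $w=0$ and $c=2$. In that case the roots $A_1,A_2$ satisfy
\[
2\chi_{A_1}-2\chi_{A_2}=\sum_{v\in A_1}\delta_v-\sum_{v\in A_2}\delta_v .
\]
This dependence lowers the bound by one, to $3n/2-2$.

\smallskip\noindent{\bf 2) $n$ is odd.}
We need the bound $(3n-7)/2$. Write $\lambda$ as a convex combination of matchings with positive weights. Each of them meets every tight constraint with equality, and together they contain every edge. Each misses a vertex outside $U$. If $w=1$, that vertex would be isolated, so $w\ge2$.

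Thus~\eqref{eq:count} suffices unless $w=2$ and $c=1$, where we must save one more. In this case $V\in\mcal L$. If $V$ has at least five children, there are at most $(n-3)/2$ nonsingleton members, and we are done.

Otherwise $V$ has three children $A_1,A_2,A_3$. Write $V\setminus U=\{x,y\}$. Each of our matchings misses $x$ or $y$. If it misses a vertex of $A_i$, it matches the rest of $A_i$ internally, so none of its edges leaves $A_i$. By connectivity, $x$ and $y$ therefore lie in different children, say $A_1$ and $A_2$. For the same reason, no matching has an edge between $A_1$ and $A_2$, so $G$ has no such edge. Hence
\[
\chi_V=\chi_{A_1}+\chi_{A_2}-\chi_{A_3}+\sum_{v\in A_3}\delta_v .
\]
Since $A_3\subseteq U$, this is the required dependence.
\end{proof}

\subsection{Lower bound}
For $N\le1$, a single link needs one path. Since isolated relays can be added, it remains to treat $N=2k$ with $k\ge1$. Write $s$ and $d$ for the source and the destination, and divide the relays into $k$ pairs. The network has the link $(s,d)$ and, for each pair $(x,y)$, five further links. With $t=20k$, the capacities are
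\[
\ell_{sd}=2t+1,\quad\ell_{sx}=3(t+2),\quad\ell_{sy}=\tfrac32(t+5),\quad\ell_{xy}=15,\quad\ell_{xd}=\tfrac32(t+1),\quad\ell_{yd}=3(t+4).
\]
Every link satisfies $(u_i-u_j)\ell_{ij}=a_i+a_j$, where
\[
(u_s,u_x,u_y,u_d)=(1,\tfrac23,\tfrac13,0),\qquad(a_s,a_x,a_y,a_d)=(t+1,1,4,t).
\]
As in~\eqref{eq:cert}, a feasible flow has value $\sum_va_v\sum_{e\ni v}\lambda_e\le\sum_va_v$. Equality holds exactly when its schedule is a convex combination of perfect matchings.

A perfect matching contains either $(s,d)$, or $\{(s,x),(y,d)\}$ for one pair, or $\{(s,y),(x,d)\}$ for one pair. It matches all remaining pairs internally. For a given pair, let $\alpha$ and $\alpha'$ be the weights of the second and third options. Conservation at $x$ and $y$ reads
\begin{align*}
3(t+2)\alpha&=\tfrac32(t+1)\alpha'+15(1-\alpha-\alpha'),\\
3(t+4)\alpha&=\tfrac32(t+5)\alpha'+15(1-\alpha-\alpha').
\end{align*}
The only solution is $\alpha=\alpha'=10/(t+23)$. It leaves the positive weight $1-2k\alpha=23/(t+23)$ for the matching that contains $(s,d)$. So the optimal flow is unique and positive on every link.

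The network has exactly $3k+1$ paths: $s\to d$ and, for each pair, $s\to x\to d$, $s\to y\to d$ and $s\to x\to y\to d$. Each has a link that lies on no other path, namely $(s,d)$, $(x,d)$, $(s,y)$ and $(x,y)$, respectively. All $3k+1$ paths are therefore needed.

\end{document}
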